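# Limit laws for the rightmost eigenvalue of networks with inhibitory and excitatory nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a network of excitatory and inhibitory units is governed by $R_{\max}$, the largest real part of its eigenvalues. Simulations of Erdős–Rényi networks have suggested that $R_{\max}$ passes from normal to generalized extreme value (GEV) statistics as the two populations approach balance. We derive its limiting distribution rigorously for mean degrees much larger than $\log N$. Away from balance it is normal, and its nonlinear dependence on inhibition is given by an explicit algebraic equation. At and near balance, for every fixed connection probability, it is the law of the rightmost zero of an explicit Gaussian analytic function. This law is bounded below and has a Gaussian right tail, so it is not Weibull, Gumbel or Fréchet. When the connection probability and the rescaled imbalance vanish together, we obtain only an upper bound.

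## I. Introduction

A steady state of a large interacting system loses stability when an eigenvalue of its coupling matrix moves too far to the right. This makes $R_{\max}$ a central quantity in ecology [1] and in neural dynamics [2]. For an undirected random graph it is asymptotically normal [3]. For Ginibre matrices it follows the Gumbel law [4], one of the GEV laws

$$\exp\{-[1+\xi(x-\mu)/\sigma]^{-1/\xi}\}.$$

These are called Weibull, Gumbel and Fréchet for $\xi<0$, $\xi=0$ and $\xi>0$, respectively.

Dwivedi and Jalan [5] simulated undirected random graphs in which each node is inhibitory with probability $p_{\rm in}$. They found that the mean of $R_{\max}$ first falls linearly in $p_{\rm in}$ and then follows a curve for which they had no formula. Near $p_{\rm in}=1/2$ they reported GEV statistics, changing from Weibull to Fréchet with increasing degree, although their test rejected the fit for the densest networks. Later numerical studies and a review adopt this description [6–8]. We know of no limit theorem for this model with a positive fraction of inhibitory nodes.

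The closest rigorous result is due to Tao [9]. He showed that the outliers of the Rajan–Abbott model [2] converge to the zeros of a Laurent series with independent centered Gaussian coefficients; see also Ref. [10]. We borrow his reduction to a scalar random function. His theorem needs dense noise with independent entries, whereas here the couplings are reciprocal and may be sparse. Feinberg and Riser [11] computed the bulk spectrum of a Gaussian Hermitian matrix times a sign matrix by diagrammatic methods. Their matrix has mean zero, and so lacks the outliers that determine $R_{\max}$ here.

In this paper we find the random function that governs the model of Ref. [5]. From it we obtain the normal regime, the missing curve and the law at balance.

## II. Network model and its secular function

Let $A$ be the adjacency matrix of an Erdős–Rényi graph with $N$ nodes and connection probability $p$. Let $D=\mathrm{diag}(d_1,\dots,d_N)$, where the signs $d_i=\pm1$ are independent of each other and of $A$, with $\mathbb P(d_i=-1)=p_{\rm in}$. The coupling matrix is $DA$; its transpose $AD$ has the same spectrum. Put

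$$k=Np,\quad m=1-2p_{\rm in},\quad r=\sqrt{Np(1-p)},\quad \alpha=\frac{km}{r},\quad \beta=\sqrt{\frac p{1-p}}.$$

Thus $\alpha$ measures imbalance and $\beta$ measures density. Both $p$ and $p_{\rm in}$ may depend on $N$. We assume throughout that

$$N\to\infty,\qquad k/\log N\to\infty,\qquad \limsup p<1,\qquad p_{\rm in}\le1/2 .$$

In limiting formulas, $\alpha$ and $\beta$ denote their limits. The symbol $\Rightarrow$ means convergence in distribution, and $C,c$ are positive constants independent of $N$.

Let $g_0,g_1,\dots$ be independent standard real Gaussians. For $|z|>1$ define

$$\bar F(z)=1-\frac{\alpha z-\beta^2}{z^2-1}-\frac{1-\beta^2}{z^4},\tag{1}$$

$$\Gamma(z)=\frac{g_0z}{z^2-1}+\sqrt2\sum_{\ell\ge1}\frac{g_\ell}{z^{\ell+1}},\qquad F=\bar F-\beta\Gamma.\tag{2}$$

For real $x>1$, the variance of $\Gamma(x)$ is

$$s(x)^2=\frac{x^4+2x^2-2}{x^2(x^2-1)^2}.$$

To connect $F$ with the network, let $\mathbf 1$ be the all-ones vector and set

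$$H=\frac{A-p\mathbf 1\mathbf 1^T}{r},\qquad \epsilon=\frac pr,\qquad T_\ell=\mathbf 1^T(DH)^\ell D\mathbf 1 .$$

In particular $T_0=\sum_i d_i$.

**Proposition.** *Let $\rho=4$ or, if $\alpha$ is bounded, let $\rho>1$ be arbitrary. There is an event $\Omega$ of probability $1-O(N^{-20})$ such that the variables $y_\ell=\epsilon T_\ell 1_\Omega$ have the following properties.*

*(i) On $\Omega$, the eigenvalues of $DA/r$ in $|z|>\rho$ are, with multiplicity, the zeros of*

$$F_N(z)=1-\sum_{\ell\ge0}y_\ell z^{-\ell-1}.$$

*(ii) For all $\ell$,*

$$|\mathbb Ey_\ell|\le C(1+\alpha)\rho^\ell,\qquad \operatorname{Var}y_\ell\le C\beta^2\rho^{2\ell}.$$

*Moreover $\mathbb Ey_0=\alpha+O(1/N)$, $\mathbb Ey_1=-\beta^2+O(1/N)$ and $\mathbb Ey_2=\alpha+O((1+\alpha)/N)$.*

*(iii) If $\alpha$ and $\beta$ have finite limits, then for every $\rho'>\rho$, in the uniform norm on $|z|\ge\rho'$,*

$$\mathbb EF_N\to\bar F,\qquad \Gamma_N:=(\mathbb EF_N-F_N)/\beta\Rightarrow\Gamma.$$

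The proof is in the Appendix.

## III. Normal statistics and the nonlinear decrease of $R_{\max}$

**Theorem 1.** *(a) If $\alpha\to\infty$ and $\liminf p_{\rm in}>0$, there are deterministic $c_N$ such that*

$$\frac{R_{\max}-c_N}{2p\sqrt{Np_{\rm in}(1-p_{\rm in})}}\Rightarrow\mathcal N(0,1),\qquad c_N=km+\frac{1-2p+O(1/\alpha)}{m}.$$

*(b) Suppose $p\to0$ and $m\sqrt k\to\alpha\in(0,\infty)$. Let $z_\alpha$ be the unique root in $(1,\infty)$ of*

$$(z^2-1)^2(z^2+1)=\alpha z^5.\tag{3}$$

*There are deterministic $c_N\sim z_\alpha\sqrt k$ such that, with $\beta=0$ in Eq. (1),*

$$\frac{R_{\max}-c_N}{p\sqrt N}\Rightarrow\mathcal N\!\left(0,\frac{s(z_\alpha)^2}{\bar F'(z_\alpha)^2}\right).$$

*(c) If $p\to0$ and $\alpha\to0$, then $R_{\max}\le(1+o_P(1))\sqrt k$.*

*Proof.* (a) Take $\rho=4$. The zeros of $F_N$ are the fixed points of $Y(z)=\sum_\ell y_\ell z^{-\ell}$. Write $\bar Y=\mathbb EY$ and $B=\sum_\ell5^{-\ell}|y_\ell-\mathbb Ey_\ell|$. By (ii), $\mathbb EB\le C\beta$, and on $|z|\ge\alpha/2$,

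$$\bar Y=\alpha-\frac{\beta^2}z+\frac\alpha{z^2}+O(\alpha^{-2}),\qquad Y-\bar Y=y_0-\mathbb Ey_0+O(B/\alpha).$$

In the same region $\bar Y'=O(\alpha^{-2})$ and $Y'=O((1+B)\alpha^{-2})$.

With probability tending to one, both maps therefore send this region into the disc $|z-\alpha|\le\alpha/2$ and are contractions of that disc. Their fixed points $z_N$ and $\bar z_N$ are unique, and hence real by conjugation symmetry. Thus $R_{\max}=rz_N$, and

$$\bar z_N=\alpha+\frac{1-\beta^2}{\alpha}+O(\alpha^{-2}),\qquad z_N-\bar z_N=y_0-\mathbb Ey_0+O_P(\beta/\alpha).$$

Set $c_N=r\bar z_N$. Since $r\beta=p\sqrt N$, we get $R_{\max}-c_N=p\sum_i(d_i-m)+o_P(p\sqrt N)$. The central limit theorem gives the claim.

(b) Now $\bar F=1-z^{-4}-\alpha z/(z^2-1)$. On $(1,\infty)$ it increases from $-\infty$ to $1$, with a simple zero at $z_\alpha$. The Laurent coefficients of $1-\bar F$ are nonnegative, so $|1-\bar F(z)|<1$ for $|z|>z_\alpha$. Hence $z_\alpha$ is the only zero in some half-plane $\operatorname{Re}z\ge z_\alpha-\eta>1$.

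Take $\rho<z_\alpha-\eta$. By (iii) and Rouché's theorem, $\mathbb EF_N$ has exactly one zero $\bar z_N$ in this half-plane. With probability tending to one, $F_N$ also has exactly one, $z_N$. Both are real and tend to $z_\alpha$. The mean value theorem gives

$$(\bar F'(z_\alpha)+o_P(1))(z_N-\bar z_N)=\beta\,\Gamma_N(z_N).$$

Since $\Gamma_N(z_N)\Rightarrow\Gamma(z_\alpha)$, the claim follows with $c_N=r\bar z_N$.

(c) Here $F_N\to1-z^{-4}$, which has no zero in $|z|>1$, and $\rho>1$ is arbitrary. ∎

The leading term $km$ in (a) is the linear law fitted in Ref. [5]. Equation (3) gives its nonlinear continuation: $z_\alpha\simeq\alpha+1/\alpha$ for large $\alpha$, and $z_\alpha\simeq1+\sqrt{\alpha/8}$ for small $\alpha$. The bend occurs when $1-2p_{\rm in}$ is of order $k^{-1/2}$, so it is not tied to a fixed value of $p_{\rm in}$.

As an illustration, the table compares the real zero of Eq. (1) with the means published in Ref. [5] for $N=100$ and $p_{\rm in}=0.3$. No parameter is fitted.

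| $k$ | linear law $km$ | $r\times$ zero of $\bar F$ | mean in Ref. [5] |
|---|---|---|---|
| 6 | 2.4 | 4.01 | 4.22 |
| 12 | 4.8 | 6.47 | 6.57 |
| 20 | 8.0 | 9.46 | 9.46 |
| 50 | 20.0 | 20.00 | 19.90 |

## IV. Transition to a law outside the GEV family

For $\beta>0$ define

$$R_\infty=\sup\{\operatorname{Re}z:\ |z|>1,\ F(z)=0\}.$$

**Theorem 2.** *Suppose $p$ has a limit in $(0,1)$ and $\alpha$ has a finite limit. This includes $p_{\rm in}=1/2$, where $\alpha=0$. Then $1\le R_\infty<\infty$ almost surely, and*

$$\frac{R_{\max}}{\sqrt{Np(1-p)}}\Rightarrow R_\infty.$$

*Proof.* Finiteness follows from $F(\infty)=1$. For the lower bound, fix $\omega\in(0,\pi)$ and consider

$$\Psi_n(\zeta)=n^{-1/2}\sum_{\ell\ge1}g_\ell\, e^{-(\ell+1)(i\omega+\zeta/n)},\qquad \operatorname{Re}\zeta>0.$$

Summing geometric series gives, locally uniformly,

$$\mathbb E\,\Psi_n(\zeta)\overline{\Psi_n(\zeta')}\to\frac1{\zeta+\bar\zeta'},\qquad \mathbb E\,\Psi_n(\zeta)\Psi_n(\zeta')\to0.$$

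Hence $\Psi_n\Rightarrow\Psi$ locally uniformly, where

$$\Psi(\zeta)=\frac{\sqrt2}{\zeta+1}\sum_{j\ge0}a_j\Big(\frac{\zeta-1}{\zeta+1}\Big)^j$$

and the $a_j$ are independent standard complex Gaussians. The series $\sum_j a_jw^j$ almost surely has infinitely many zeros in the unit disc [12, Theorem 2].

The remaining terms of $F$ are bounded near $e^{i\omega}$, so $-F(e^{i\omega+\zeta/n})/(\beta\sqrt{2n})\Rightarrow\Psi$. By Hurwitz's theorem, $F$ almost surely has a zero in every neighborhood of $e^{i\omega}$. Letting $\omega\to0$ along a sequence gives $R_\infty\ge1$.

Next fix $x>1$ and take $1<\rho<\rho'<x$. Consider functions analytic on $|z|\ge\rho'$ and equal to $1$ at infinity. By Hurwitz's theorem, the maximum of $x$ and the real parts of the zeros depends continuously on the function. The Proposition therefore gives

$$\max(x,R_{\max}/r)\Rightarrow\max(x,R_\infty).$$

Finally let $\eta>0$. If $\rho'$ is close enough to $1$, then with probability at least $1-\eta$ the function $F$ has a zero with $|z|>\rho'$ and $\operatorname{Re}z>1-\eta$. This is an open condition on $F$, so $\liminf\mathbb P(R_{\max}/r>1-\eta)\ge1-\eta$. The last two statements together prove the convergence. ∎

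**Theorem 3.** *Under the assumptions of Theorem 2, let $Q(t)=\mathbb P(g_0>t)$.*

*(a) As $x\to\infty$,*

$$\mathbb P(R_\infty>x)=Q\!\left(\frac{\bar F(x)}{\beta s(x)}\right)+O(e^{-cx^4}).\tag{4}$$

*The first term is a lower bound for every $x>1$. In particular, $\log\mathbb P(R_\infty>x)\sim-x^2/(2\beta^2)$.*

*(b) With the infimum taken over all GEV distribution functions $\mathcal G$,*

$$\liminf_{N\to\infty}\ \inf_{\mathcal G}\ \sup_x|\mathbb P(R_{\max}\le x)-\mathcal G(x)|>0.$$

*(c) For $\alpha=0$ and $\beta\to0$,*

$$\frac{R_\infty-1}{\sqrt\beta}\to\sqrt{\frac{\max(g_0,0)}8}\quad\text{in probability}.$$

*Proof.* (a) The first term of Eq. (4) equals $\mathbb P(F(x)<0)$, and $F(x)<0$ forces a real zero beyond $x$.

For the converse, write $zF(z)=z-\sum_{\ell\ge0}b_\ell z^{-\ell}$. The $b_\ell$ are Gaussian with bounded means and variances, so $B=\sum_{\ell\ge1}\ell2^{1-\ell}|b_\ell|$ satisfies $\mathbb P(B\ge t)\le Ce^{-ct^2}$. On the half-plane $\operatorname{Re}z\ge x\ge2$ we have $|(zF)'-1|\le B/x^2$.

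If $B<x^2$, then $\operatorname{Re}(zF)'>0$ there, and integration along segments shows that $zF$ is injective. It then has at most one zero in the half-plane. That zero is real, and it lies beyond $x$ only if $F(x)<0$. This proves Eq. (4).

(b) A GEV law with $\xi\le0$ is unbounded below, and one with $\xi>0$ has a power-law tail. By Theorem 2 and (a), $R_\infty$ is therefore not GEV.

If (b) failed, a sequence of GEV laws would converge weakly to the law of $R_\infty$. Their quantile functions are

$$q_n(u)=\mu_n+\sigma_n\frac{(-\log u)^{-\xi_n}-1}{\xi_n}.$$

Since $R_\infty$ is unbounded, we can choose $u_1<u_2<u_3$ at which $q_n$ has three distinct limits. The ratio $[q_n(u_3)-q_n(u_2)]/[q_n(u_2)-q_n(u_1)]$ depends only on $\xi_n$. It tends to $\infty$ as $\xi_n\to\infty$ and to $0$ as $\xi_n\to-\infty$, so $\xi_n$ is bounded. Along a subsequence all three parameters then converge, with $\lim\sigma_n>0$. This would make $R_\infty$ GEV, a contradiction.

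(c) Let $\Sigma(z)=\sum_{\ell\ge1}g_\ell z^{-\ell-1}$ and $0<t<1$. By subharmonicity and the Poisson formula, $\sup_{|z|\ge1+t}|\Sigma|^4$ is at most $C/t$ times the average of $|\Sigma|^4$ on $|z|=1+t/2$. That average has expectation $O(t^{-2})$. Thus $\sup_{|z|\ge1+t}|\Sigma|=O_P(t^{-3/4})$.

Put $\delta=\sqrt\beta$ and fix $\eta>0$. Uniformly on $\operatorname{Re}z\ge1+\eta\delta$,

$$F(z)=1-z^{-4}-\frac{\delta^2g_0z}{z^2-1}+O_P(\delta^{5/4}).$$

On this half-plane $|1-z^{-4}|\ge|z-1|/(4|z|)$ and $|z/(z^2-1)|\le1/(\eta\delta)$. So every zero in it has $|z-1|=O_P(\delta)$. On compact subsets of $\operatorname{Re}\zeta>0$,

$$F(1+\delta\zeta)/\delta\to4\zeta-g_0/(2\zeta)$$

uniformly in probability. In the right half-plane the limit has the single zero $\sqrt{g_0/8}$ if $g_0>0$, and none otherwise. Hurwitz's theorem and $R_\infty\ge1$ finish the proof, since $\eta$ is arbitrary. ∎

By (b), a Kolmogorov–Smirnov test with enough samples will reject every GEV fit for large networks of fixed density. This agrees with the rejection that Ref. [5] found at $k=50$. By (a), the right tail does widen with density, as observed there, but it is Gaussian at every density. The apparent passage from Weibull to Fréchet does not correspond to a change of tail class in the limit law.

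## V. Role of couplings within and between the populations

Reference [5] also observed that $R_{\max}$ is correlated with $n_{\rm intra}/n_{\rm inter}$, where $n_{\rm intra}$ and $n_{\rm inter}$ count the edges joining nodes of equal and of opposite type. The same Gaussians determine the joint law.

**Corollary.** *For fixed $p\in(0,1)$ and $p_{\rm in}=1/2$,*

$$\left(N\Big(\frac{n_{\rm intra}}{n_{\rm inter}}-1\Big),\ \frac{R_{\max}}r\right)\Rightarrow\left(\frac{2\sqrt2}{\beta}g_1+2(g_0^2-1),\ R_\infty\right).$$

*Proof.* We have

$$2(n_{\rm intra}-n_{\rm inter})=\sum_{i,j}d_iA_{ij}d_j=rT_1+pT_0^2 .$$

Also $r\mathbb ET_1=-pN$ and $n_{\rm inter}/(pN^2)\to1/4$ in probability. Up to negligible errors, $T_0/\sqrt N$ and $(T_1-\mathbb ET_1)/\sqrt N$ are the first two Laurent coefficients of $\Gamma_N$. They therefore converge to $g_0$ and $\sqrt2g_1$ jointly with $F_N$, and the proof of Theorem 2 applies to the pair. ∎

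Increasing $g_1$ raises the ratio. It also lowers $F(x)$ for every $x>1$, and so moves the largest real zero to the right. Increasing a positive $g_0$ has the same two effects.

## VI. Conclusion and outlook

One explicit random function governs $R_{\max}$ in these networks. Away from balance it yields normal statistics and the curve of Eq. (3). At balance and fixed density it yields the law $R_\infty$, which replaces the GEV description. In this law, unusually large values of $R_{\max}$ come from a single real outlier.

Some regimes remain open. When $p$ and $\alpha$ tend to zero together, we have only the upper bound of Theorem 1(c). Theorem 3(c) describes sparse balanced networks only when $N\to\infty$ is taken first. We have not treated degrees of order $\log N$ or smaller, or $p_{\rm in}>1/2$. We also give no convergence rates, so a GEV curve may still be a useful fit at small $N$.

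## Appendix: Proof of the Proposition

Write $H=W-\epsilon I$, where $W$ has zero diagonal, and put $\theta=1/r$. The entries $W_{ab}$ with $a<b$ are independent and centered, and

$$\mathbb EW_{ab}^2=\frac1N,\qquad |W_{ab}|\le\theta,\qquad \mathbb E|W_{ab}|^j\le\frac{\theta^{j-2}}N\quad(j\ge2).\tag{A1}$$

We also have

$$\epsilon\le\theta,\quad \epsilon\sqrt N=\beta,\quad \epsilon Nm=\alpha,\quad \epsilon N\theta\le C,\quad m\le\alpha\theta,\quad\theta^2\log N\to0.$$

We use one published estimate [13, Theorem 2.7 and Eq. (2.4)]. Any symmetric matrix with independent centered upper-triangular entries of variance at most $1/N$ and modulus at most $\theta\le1$ satisfies

$$\mathbb E\|W\|\le2+C\sqrt{\log N}\max(\theta,N^{-1/10}),\qquad \mathbb P(\|W\|\ge\mathbb E\|W\|+t)\le2e^{-ct^2/\theta^2}.\tag{A2}$$

A *variant* of $(D,H)$ is obtained by multiplying each $d_a$ and each $H_{ab}=H_{ba}$ by a deterministic sign. Equations (A1) and (A2) hold for every variant.

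### 1. Bound on the resolvent

Let $G(z)=(zD-H)^{-1}=(z-DH)^{-1}D$, a complex symmetric matrix. Let $G^{(a)}$ be the same inverse with node $a$ deleted. Define $\Omega$ as the event that $\|H\|\le3$ and that $\|G(z)\|\le K$ and $\|G^{(a)}(z)\|\le K$ for all $a$ and all $|z|\ge\rho$.

**Lemma 1.** *There is $K=K(\rho)$ such that $\mathbb P(\Omega^c)=O(N^{-20})$, uniformly over variants.*

*Proof.* Call an event overwhelming if it fails with probability $O(N^{-L})$ for every $L$. By (A2), $\|H\|\le3$ is overwhelming, which settles $\rho=4$.

Now let $\alpha$ be bounded, so that $m\to0$. We use the known link between nonbacktracking walks and Chebyshev polynomials [14]. Put $X=DW$. Let $(P_\ell)_{ab}$ be the sum of $X_{i_0i_1}\cdots X_{i_{\ell-1}i_\ell}$ over walks from $a$ to $b$ in which no step reverses the preceding one. Let $X^{[j]}$ be the corresponding sum over walks of length $j$ that oscillate along one edge. Set $P_0=X^{[0]}=I$. Then

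$$\sum_{j=0}^\ell(-1)^jX^{[j]}P_{\ell-j}=0\qquad(\ell\ge1).\tag{A3}$$

To see this, let $B_j$ be the sum over walks of length $\ell$ whose reversals are exactly steps $2,\dots,j$, and set $B_0=B_{\ell+1}=0$. Then $X^{[j]}P_{\ell-j}=B_j+B_{j+1}$, so the sum telescopes.

For $j\ge3$, bounding row and column sums gives $\|X^{[j]}\|\le\theta\|W\|^2$. The matrix $X^{[2]}$ is diagonal, with entries $d_a\sum_bd_bW_{ab}^2$. Each sum has mean $O(m)$. By Bernstein's inequality it deviates from its mean by $t\le1$ with probability at most $2e^{-ct^2/\theta^2}$. So for fixed $n$, Eq. (A3) shows that

$$\|(DH)^n-P_n\|\le1$$

is overwhelming.

To bound $P_n$, let $P_n^0$ be the same walk sum built from $X^0=\pm W$. Here $W$ is the original matrix, and the plus sign is taken when $p\le1/2$. All moments of the entries of $X^0$ are nonnegative. Expanding in monomials therefore gives, for every variant and every integer $q\ge1$,

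$$\mathbb E\operatorname{tr}(P_nP_n^T)^q\le\mathbb E\operatorname{tr}(P_n^0P_n^{0T})^q.\tag{A4}$$

For $X^0$, Bernstein's inequality shows that the matrix $X^{[2]}$ is close to $I$. Up to small errors, Eq. (A3) is then the recurrence for $U_n(X^0/2)$, where $U_n$ is the Chebyshev polynomial of the second kind. Since $|U_n|\le n+1$ on $[-1,1]$, we get $\|P_n^0\|\le n+2$ outside an event of probability $e^{-c/\theta^2}$. Equation (A3) also gives $\|P_n^0\|\le C(1+\|W\|)^n$ always.

Choose $q$ with $\log N\ll q\ll\theta^{-2}$. By (A2) and the Cauchy–Schwarz inequality,

$$\mathbb E\|P_n^0\|^{2q}\le(n+2)^{2q}+C^qe^{-c/\theta^2}\le2(n+2)^{2q}.$$

By (A4) and Markov's inequality, $\mathbb P(\|P_n\|>2n+4)\le2N4^{-q}$. So $\|(DH)^n\|\le2n+5$ is overwhelming.

Fix $n$ with $2n+5\le\rho^n/2$. The Neumann series gives $\|G(z)\|\le3^n$ for $|z|\ge\rho$. The same proof applies with one node deleted, and a union bound finishes the argument. ∎

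Put $f(z)=\mathbf 1^TG(z)\mathbf 1=\sum_\ell T_\ell z^{-\ell-1}$. Since $DA/r=DH+\epsilon D\mathbf 1\mathbf 1^T$,

$$\det(z-DA/r)=\det(z-DH)\,[1-\epsilon f(z)].$$

This proves part (i).

### 2. Bounds on all coefficients

**Lemma 2.** *Let $\hat f=f1_\Omega$. Uniformly on $|z|=\rho$,*

$$\operatorname{Var}\hat f\le CN,\qquad|\mathbb E\hat f|\le CN(m+\theta).$$

*Proof.* Let $u=G\mathbf 1$ on $\Omega$, and $u=0$ otherwise. Note that $|\hat f|\le KN$.

*Fourth moments.* We first show that $M=\max_a\mathbb E|u_a|^4$ is bounded, uniformly over variants. Let $h=(H_{ab})_{b\ne a}$. Let $w=G^{(a)}\mathbf 1$ if $\|G^{(a)}(z)\|\le K$, and $w=0$ otherwise. Then $w$ is independent of $h$. On $\Omega$, the Schur complement formulas give

$$u_a=G_{aa}(1+h^Tw),\qquad (u_b)_{b\ne a}=w+u_aG^{(a)}h.$$

The second identity gives $\|w\|_4\le C\|u\|_4$ on $\Omega$. Also $\|w\|_2\le K\sqrt N$ always. By (A1),

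$$\mathbb E|h^Tw|^4\le\frac3{N^2}\mathbb E\|w\|_2^4+\frac{\theta^2}N\mathbb E\|w\|_4^4\le C+C\theta^2M.$$

The first identity now gives $M\le C+C\theta^2M$. Since $M$ is finite and $\theta\to0$, we have $M\le C$.

*Changing a diagonal variable.* Suppose two configurations, each distributed as a variant, differ only in $d_a$. If both lie in $\Omega$, the resolvent identity gives $|f'-f|\le2\rho|u_au'_a|$. Hence

$$\mathbb E|\hat f'-\hat f|^2\le C.\tag{A5}$$

In the same way, reversing the sign of $H_{aa}$ changes $\mathbb E\hat f$ by $O(\epsilon)$.

*Changing an edge variable.* Fix $a\ne b$. Write $G_t$, $u(t)=G_t\mathbf 1$ and $f_t$ for the quantities with $H_{ab}=H_{ba}=t$. The event $\Omega_{ab}=\{\|G_0(z)\|\le2K\}$ is independent of $H_{ab}$ and contains $\Omega$ for large $N$. On $\Omega_{ab}$, for $|t|\le\theta$, we have $\|G_t\|\le3K$ and

$$u(t)-u(0)=tG_t\,[\mathbf e_au_b(0)+\mathbf e_bu_a(0)].$$

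So $|u_a(t)|+|u_b(t)|$ lies within a factor of two of $U=|u_a(0)|+|u_b(0)|$.

Set $U=0$ and $f_t=0$ off $\Omega_{ab}$. The fourth-moment bound and Lemma 1 give $\mathbb EU^4\le C$. Differentiating the inverse shows that the first three $t$-derivatives of $f_t$ are bounded by $CU^2$. Moreover $\hat f=f_{H_{ab}}$ outside an event of probability $O(N^{-20})$, on which both are $O(N)$.

It follows that resampling $H_{ab}$ changes $\hat f$ by $O(1/N)$ in mean square. Also

$$f_t-f_{-t}=2t\,\partial_tf_t|_{t=0}+O(|t|^3U^2).$$

Since $H_{ab}$ is centered, reversing its sign changes $\mathbb E\hat f$ by $O(\theta/N)$.

*Variance.* The Efron–Stein inequality bounds $\operatorname{Var}\hat f$ by half the sum of the mean-square changes under resampling of single variables. The $N$ signs contribute $O(1)$ each and the $O(N^2)$ edges contribute $O(1/N)$ each.

*Mean.* The map $(D,H)\mapsto(-D,-H)$ preserves $\Omega$ and sends $\hat f$ to $-\hat f$. Carry it out one variable at a time, as in Lindeberg's replacement method. Every intermediate law is a variant. Reversing $d_a$ changes the probability of $d_a=1$ by $\pm m$, so by (A5) it changes $\mathbb E\hat f$ by $O(m)$. Adding all the changes gives $2|\mathbb E\hat f|\le C(Nm+N\epsilon+N\theta)$. ∎

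Cauchy's formula on $|z|=\rho$ turns Lemma 2 into the two bounds in part (ii). For fixed $\ell$ we have $|T_\ell|\le N\|H\|^\ell$, so (A2) and Lemma 1 show that $T_\ell1_{\Omega^c}$ is $O(N^{-2})$ in $L^2$. Direct computation gives

$$\mathbb ET_0=Nm,\qquad\mathbb ET_1=-N\epsilon,\qquad\mathbb ET_2=(N-1+N\epsilon^2)m.$$

This completes part (ii).

### 3. Limits of the individual coefficients

**Lemma 3.** *If $\alpha$ and $\beta$ have finite limits, then, jointly for finitely many $\ell$,*

$$\epsilon\,\mathbb ET_\ell\to\alpha1_{\ell\text{ even}}-\beta^21_{\ell\text{ odd}}+(1-\beta^2)1_{\ell=3},$$

$$\frac{T_\ell-\mathbb ET_\ell}{\sqrt N}\Rightarrow g_01_{\ell\text{ even}}+\sqrt2\,g_\ell1_{\ell\ge1}.$$

*Proof.* The quantity $T_\ell$ is the sum of $d_{i_0}H_{i_0i_1}d_{i_1}\cdots H_{i_{\ell-1}i_\ell}d_{i_\ell}$ over all walks $(i_0,\dots,i_\ell)$. Call a step with $i_{j-1}=i_j$ a *pause*; it has weight $-\epsilon$ and is not counted as an edge. Group the walks into finitely many *shapes*, that is, classes under relabeling of nodes. A *hairpin* is a walk that follows a self-avoiding path to its tip and then retraces it. A single node counts as a hairpin.

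*Means.* A shape has mean zero unless each of its edges is crossed at least twice. For such a shape define

$$\kappa=\#\text{pauses}+\sum_{\text{edges}}(\text{crossings}-2)+\#\{\text{nodes visited an odd number of times}\}.$$

If the first two terms vanish, the total number of visits is odd. Hence $\kappa\ge1$ always.

By (A1) and $m=O(\theta)$, a shape with $v$ nodes and $e$ edges contributes $O(N^{v-e}\theta^\kappa)$ to $\mathbb ET_\ell$. Since $\epsilon\to0$ and $\epsilon N\theta\le C$, only trees with $\kappa=1$ survive in $\epsilon\mathbb ET_\ell$.

We use two facts about walks on a tree. The edges crossed an odd number of times form the path between the endpoints. A leaf whose edge is crossed twice is visited once, unless it is an endpoint or carries a pause. This leaves three cases.

1. *One node is visited an odd number of times.* The walk is closed and has at most one leaf besides its start, so it is a hairpin and $\ell$ is even. The contribution is $\epsilon Nm+o(1)\to\alpha$.
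2. *There is one pause.* The walk is a hairpin with the pause at its tip, and $\ell$ is odd. The contribution is $-\epsilon^2N+o(1)\to-\beta^2$.
3. *One edge is crossed three times.* It joins the endpoints and there are no other leaves, so it is the whole tree and $\ell=3$. The contribution is $\epsilon N(N-1)\mathbb EW_{12}^3\to(1-2p)/(1-p)=1-\beta^2$.

*Covariances.* Only pairs of walks that share a node contribute. Their union is connected, so $v\le e+1$. Because each walk with nonzero mean has $\kappa\ge1$, the products of the means contribute $O(N\theta^2)$ in total.

The means of the products contribute $O(N^{v-e}\theta^\kappa)$ for each shape of the pair, where $\kappa$ is now computed from both walks together. At order $N$, therefore, the union is a tree, there are no pauses, each edge is crossed exactly twice, and each node is visited an even number of times. The two walks then cross the same edges an odd number of times, and there are two possibilities.

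- If there are such edges, they form the path between the common endpoints. Any other leaf would be visited once. So both walks are this self-avoiding path, in either direction.
- Otherwise both walks are closed and edge-disjoint, so they share exactly one node. Each walk visits its other nodes an even number of times. By case 1 above, both are hairpins with the shared node as tip.

Consequently every shape other than self-avoiding paths and hairpins has variance $o(N)$. Let $L_\ell$, for $\ell\ge1$, be the sum over self-avoiding paths. Let $J_\ell$, for even $\ell$, be the sum over hairpins. Counting the pairs above gives

$$N^{-1}\operatorname{Cov}(L_\ell,L_{\ell'})\to2\delta_{\ell\ell'},\qquad N^{-1}\operatorname{Cov}(J_\ell,J_{\ell'})\to1,\qquad N^{-1}\operatorname{Cov}(L_\ell,J_{\ell'})\to0.$$

Since $J_0=T_0$, it follows that $\operatorname{Var}(J_\ell-T_0)=o(N)$.

*Gaussianity.* Expand a mixed moment of $N^{-1/2}\sum_i(d_i-m)$ and the variables $N^{-1/2}L_\ell$. Split the walks in each term into connected clusters; the expectation factorizes over clusters. A cluster consisting of one walk has mean zero. By (A1), a cluster of $j$ walks contributes $O(N^{v-e-j/2})=O(N^{1-j/2})$. Only pairings survive, so the moments converge to those given by Wick's formula. ∎

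By part (ii), the terms with $\ell>L$ in $\mathbb EF_N$ and in $\Gamma_N$ have expected uniform norm $O((\rho/\rho')^L)$ on $|z|\ge\rho'$, uniformly in $N$. We may therefore sum the limits in Lemma 3. Using

$$\sum_{\ell\text{ even}}z^{-\ell-1}=\frac z{z^2-1},\qquad\sum_{\ell\text{ odd}}z^{-\ell-1}=\frac1{z^2-1},$$

we obtain Eqs. (1) and (2). This proves part (iii).
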